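\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\bH{\mathbb H}
\def\HH{\mathbb{HH}}\def\HC{\mathbb{HC}}\def\HN{\mathbb{HN}}\def\HP{\mathbb{HP}}
\def\cA{\mathcal A}\def\cD{\mathcal D}\def\cG{\mathcal G}\def\cK{\mathcal K}
\def\cP{\mathcal P}\def\cR{\mathcal R}\def\cS{\mathcal S}\def\cc{\mathcal C_c}
\def\cyc{\mathrm{cyc}}\def\Iso{\mathrm{Iso}}\def\reg{\mathrm{reg}}
\def\Cy{C^{\cyc}}\def\olD{\overline D}
\def\weq{\overset{\sim}{\longrightarrow}}
\DeclareMathOperator{\cone}{cone}\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\inc}{inc}

\begin{document}

\title{A direct approach to the homology of Steinberg algebras}
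\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two main theorems of Arnone, Corti\~nas and Mukherjee on the homology of Steinberg algebras. For any ample groupoid, the Hochschild complex relative to the diagonal is shown to be the complex of the cyclic nerve. For a twisted Exel-Pardo algebra, Hochschild homology is computed by one explicit chain map, which we prove to be a quasi-isomorphism by summing geometric series. The same map computes groupoid homology and gives the comparison with $K$-theory through the Dennis trace.
\end{abstract}
\maketitle

\section{Introduction}

An \emph{ample groupoid} is an \'etale groupoid $\cG$, possibly non-Hausdorff, whose unit space $X$ is Hausdorff and has a basis of compact open sets. Its \emph{Steinberg algebra} $\cA(\cG)$ over a commutative unital ring $k$ is the span $\cc(\cG)$ of the characteristic functions of its compact open sets, with convolution as product. Let $\Cy(R)$ be the semicyclic module underlying the Hochschild complex of an algebra $R$, and $\Cy(R/\cD)$ its version relative to a subalgebra $\cD$. The nerve and the cyclic nerve of $\cG$ give cyclic modules $\bH(\cG)$ and $\bH^{\cyc}(\cG)$. The cyclic, negative and periodic complexes of the first are denoted $\HC(\cG)$, $\HN(\cG)$ and $\HP(\cG)$. Let $\cG^{\Iso}$ be the union of the isotropy groups $\cG^x_x$, and $(\cG^x_x)_\eta$ the centralizer of $\eta\in\cG^x_x$.

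This article reproves the two main theorems of Arnone, Corti\~nas and Mukherjee \cite{acm}. The first concerns arbitrary ample groupoids.

\begin{thm}[{cf.\ \cite[Theorem 1.1]{acm}}]\label{thm:A}
The following hold for every ample groupoid $\cG$.
\begin{enumerate}[i)]
\item The projection $\Cy(\cA(\cG))\to\Cy(\cA(\cG)/\cA(X))$ is a quasi-isomorphism.
\item We have $H^{\cyc}_*(\cG)=H_*(\cG,\cc(\cG^{\Iso}))$. There are maps of semicyclic modules
\[
\bH(\cG)\overset{\iota}{\longrightarrow}\Cy(\cA(\cG)/\cA(X))\overset{\mu}{\longrightarrow}\bH^{\cyc}(\cG)
\]
with $\iota$ injective and $\mu$ bijective. The embedding $\iota'=\mu\iota$ is onto if $\cG$ is principal, and splits if $\cG$ is Hausdorff.
\item There are homotopy equivalences
\begin{gather*}
\HC(\cG)\weq\bigoplus_{n\ge0}\bH(\cG)[-2n],\qquad
\HN(\cG)\weq\prod_{n\ge0}\bH(\cG)[2n],\\
\HP(\cG)\weq\prod_{n\in\Z}\bH(\cG)[2n].
\end{gather*}
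\item Suppose $\cG$ is Hausdorff and $\cG^{\Iso}\setminus X$ is discrete. Let $\cR\subset X$ represent the orbits with nontrivial isotropy, and let $Z_x$ represent the nontrivial conjugacy classes of $\cG^x_x$. Then inclusion is a quasi-isomorphism of cyclic modules
\[
\bH(\cG)\oplus\bigoplus_{x\in\cR}\bigoplus_{\eta\in Z_x}\bH((\cG^x_x)_\eta)\weq\bH^{\cyc}(\cG).
\]
\end{enumerate}
\end{thm}

Part ii) is stronger than its counterpart in \cite{acm}, where $\mu$ is a surjection and is considered for Hausdorff $\cG$. Together with i) it gives $HH_*(\cA(\cG))=H_*(\cG,\cc(\cG^{\Iso}))$ for all $\cG$. This is the ample analogue of results of Brylinski--Nistor \cite{bn} and Crainic \cite{crainic} on smooth groupoids.

In iv), as in Burghelea's theorem \cite{burghelea}, the summand indexed by $\eta$ has the cyclic operator inherited from the cyclic nerve,
\[
(g_1,\dots,g_n)\mapsto(-1)^n(\eta(g_1\cdots g_n)^{-1},g_1,\dots,g_{n-1}).
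\]
The factor $\eta$ cannot be left out, as $HC_2(\Q[\Z])=\Q$ shows.

The second theorem concerns the groupoids of Exel and Pardo \cite{ep}, with the twists introduced by Corti\~nas \cite{eptwist}. A twisted Exel-Pardo tuple $(G,E,\phi_c)$ consists of a group $G$ acting on a graph $E$ and cocycles $\phi$ and $c$ with values in $G$ and $k^\times$. It determines a twisted ample groupoid $\cG$, whose Steinberg algebra $L$ is $\Z$-graded. We take homology relative to a flat ring extension $\ell\subset k$, and write ${}_m\HH(L/\ell)$ for the part of weight $m$ of the Hochschild complex. For Hausdorff $\cG$, twisted groupoid homology is a retract of Hochschild homology, and we write $\olD$ for the Dennis trace followed by the retraction. The maps $\sigma_m$, $\tau$ and $\Phi^t$ below are those of \cite{acm}; they are defined in Section \ref{sec:ep}. The letter $I$ denotes the inclusion of the summands indexed by the set $\reg(E)$ of regular vertices.

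\begin{thm}[{\cite[Theorem 1.5]{acm}}]\label{thm:B}
Let $(G,E,\phi_c)$ be a twisted Exel-Pardo tuple such that $E$ is row-finite and $G$ fixes every vertex.
\begin{enumerate}[i)]
\item For every $m\in\Z$ there is a natural quasi-isomorphism
\[
\cone(I-\sigma_m)\weq{}_m\HH(L/\ell).
\]
For $m=0$ it yields a long exact sequence
\begin{multline*}
{}_0HH_{n+1}(L/\ell)\to HH_n(k[G]/\ell)^{(\reg(E))}\\
\xrightarrow{I-\sigma_0}HH_n(k[G]/\ell)^{(E^0)}\to{}_0HH_n(L/\ell).
\end{multline*}
\item Homotopy $K$-theory fits in a long exact sequence
\[
KH_{n+1}(L)\to KH_n(k[G])^{(\reg(E))}\xrightarrow{I-\Phi^t}KH_n(k[G])^{(E^0)}\to KH_n(L).
\]
\item Suppose the tuple is pseudo-free and $k[G]$ is regular supercoherent. Then {\rm ii)} holds with $K$ in place of $KH$, and the following diagram commutes and has exact rows.
\[
\xymatrix@C=1.3em{
K_{n+1}(L)\ar[r]\ar[d]^{\olD}&K_n(k[G])^{(\reg(E))}\ar[r]^-{I-\Phi^t}\ar[d]^{\olD}&K_n(k[G])^{(E^0)}\ar[r]\ar[d]^{\olD}&K_n(L)\ar[d]^{\olD}\\
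H_{n+1}(\cG,k/\ell)\ar[r]&H_n(G,k/\ell)^{(\reg(E))}\ar[r]^-{I-\tau}&H_n(G,k/\ell)^{(E^0)}\ar[r]&H_n(\cG,k/\ell)}
\]
\end{enumerate}
\end{thm}

Most of the work in \cite{acm} goes into parts i) and iii) of Theorem \ref{thm:B}. The proof there follows the method used for Leavitt path algebras in \cite{abc,aratenso}. One reduces to finite graphs, eliminates sources, writes $L$ as a corner skew Laurent polynomial ring over $L_0$, and writes $L_0$ as a colimit of matrix algebras over quotients of $k[G]$. The reductions are then repeated for groupoid homology, and the universal groupoid is computed in order to compare with $K$-theory.

We need none of these steps. The maps $\sigma_m$ are instances of a single operator $\sigma$, given in degree zero by $x\mapsto\sum_ee^*xe$, which makes sense with coefficients in any bimodule over the Cohn algebra. Where $\sigma$ is locally nilpotent, $I-\sigma$ is invertible, so that part of the coefficients can be discarded. Applied to the free $L$-bimodule, this shows that $\cone(I-\sigma)$ computes $HH_*(L,M)$ for every $M$. Applied to $M=L$, it gives part i). The quasi-isomorphism is a closed formula that lifts to the Cohn algebra, and the diagram of iii) is read off from that formula.

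Several ingredients come from earlier work. For trivial $G$ over a field, our description of $HH_*(L,M)$ amounts to the bimodule resolution of Chen, Li and Wang \cite{clw}, which they obtain from a derivation. Local nilpotence is used in \cite{acm} for one step, the passage from $k[G]$ to its images in $L$. Our homotopy \eqref{eq:h} is modelled on the usual proof of Morita invariance \cite[Section 1.2]{loday}; compare also \cite[Appendix A]{acm}. In Theorem \ref{thm:A} we keep from \cite{acm} the separability argument for i), the coordinates on the cyclic nerve, and the recursion for iii). We run that recursion by acyclic models instead of relative homological algebra, and in iv) a skeleton of a discrete groupoid replaces flat resolutions and Shapiro's lemma.

Part ii) of Theorem \ref{thm:B} rests on Pimsner's argument \cite{pimsner}, whose algebraic versions are in \cite{cm,eptwist,lescure,cl}. Its conclusion is quoted in \cite{acm}; we include the argument because it is short, and claim no novelty for it. For untwisted groupoids and $k=\ell$, Miller and Steinberg \cite{ms} obtain the lower row of iii) in greater generality by other methods.

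No result of \cite{acm} is used in the proofs. Apart from general facts on homology and $K$-theory, we take two things from \cite{eptwist}, as \cite{acm} does. One is the equivalence of the descriptions of the algebras recalled in Section \ref{subsec:tuples}. The other is the $K$-regularity theorem stated in Section \ref{subsec:dennis}, which serves only to replace $KH$ by $K$.

Section \ref{sec:prelis} fixes notation and proves a lemma on compactly supported functions. Theorem \ref{thm:A} is proved in Section \ref{sec:nerve} and Theorem \ref{thm:B} in Section \ref{sec:ep}.

\section{Preliminaries}\label{sec:prelis}

\subsection{Conventions}
We fix a flat extension $\ell\subset k$ of commutative unital rings; in Theorem \ref{thm:A}, $\ell=k$. Unadorned tensor products and Hochschild complexes are over $\ell$, so $\HH(R,M)_n=M\otimes R^{\otimes n}$, with boundary $b=\sum(-1)^id_i$. Bimodules are $\ell$-symmetric and satisfy $RMR=M$. The cone of $f:P\to P'$ is $P'_n\oplus P_{n-1}$ in degree $n$, with boundary $(x,y)\mapsto(bx-fy,-by)$. Compact spaces are Hausdorff by definition.

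\subsection{Compactly supported functions}
All our spaces have a basis of compact open sets. For such a space $Y$ and an $\ell$-module $V$, let $\cc(Y,V)\subset V^Y$ be the span of the functions $v\chi_K$ with $v\in V$ and $K$ compact open. Put $\cc(Y)=\cc(Y,k)$.

\begin{lem}\label{lem:cc}\leavevmode
\begin{enumerate}[i)]
\item $\cc(Y,V)\otimes\cc(Y',V')=\cc(Y\times Y',V\otimes V')$, and $\cc(Y)$ is flat over $\ell$.
\item Let $u_i,u_i':Y\to X$ be finitely many continuous maps with $X$ Hausdorff, and let $Z\subset Y$ be the closed set where $u_i=u_i'$ for all $i$. Then restriction $\cc(Y,V)\to\cc(Z,V)$ is onto. Its kernel is spanned by the functions $(\chi_U\circ u_i-\chi_U\circ u_i')f$, with $f\in\cc(Y,V)$ and $U\subset X$ compact open.
\end{enumerate}
\end{lem}

\begin{proof}
For a cover of $Y$ by Hausdorff open sets $Y_a$, the sequence
\begin{equation}\label{eq:mv}
\bigoplus_{a,a'}\cc(Y_a\cap Y_{a'},V)\to\bigoplus_a\cc(Y_a,V)\to\cc(Y,V)\to0
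\end{equation}
is exact (cf.\ \cite{crmo}). Indeed, a compact open set splits into finitely many compact open pieces subordinate to any given open cover, which gives surjectivity. If $f_1+\dots+f_n=0$ with $f_a\in\cc(Y_a,V)$, the compact open set $\{f_n\ne0\}$ is covered by $Y_1,\dots,Y_{n-1}$. Split $f_n$ accordingly, move its pieces to the other summands, and use induction on $n$.

i) If $Y$ is Hausdorff, $\cc(Y,V)$ is the filtered union of the modules $V^F$, where $F$ runs over the finite families of disjoint nonempty compact open sets. Hence $\cc(Y,V)\otimes V'=\cc(Y,V\otimes V')$ in this case, and by \eqref{eq:mv} in general. It follows that $\cc(Y)\otimes-$ preserves injections. It also follows that $\cc(Y,V)\otimes\cc(Y',V')=\cc(Y,\cc(Y',V\otimes V'))$ is a module of functions on $Y\times Y'$, namely the one spanned by the compact open rectangles. These span $\cc(Y\times Y',V\otimes V')$, by \eqref{eq:mv} for a cover by products of Hausdorff open sets.

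ii) The assertion identifies $\cc(Z,V)$ with the cokernel of a map $\bigoplus_{i,U}\cc(Y,V)\to\cc(Y,V)$ that commutes with extension by zero. By \eqref{eq:mv} for $Y$ and for $Z$, we may assume $Y$ Hausdorff. Then each compact open subset of $Z$ is the trace of one of $Y$, and a function vanishing on $Z$ is a sum of terms $f=v\chi_K$ with $K\cap Z=\emptyset$. After subdividing $K$, there are $i$ and $U$ with $u_i(K)\subset U$ and $u_i'(K)\cap U=\emptyset$. Then $f=(\chi_U\circ u_i-\chi_U\circ u_i')f$.
\end{proof}

\subsection{Groupoid homology}\label{subsec:gpd}
Let $\cG$ be an ample groupoid and $\cG^{(n)}$ its space of composable $n$-tuples. Let $\omega:\cG^{(2)}\to k^\times$ be a normalized, locally constant $2$-cocycle. The twisted Steinberg algebra $\cA(\cG,\omega)$ is $\cc(\cG)$ with the product $(ff')(\gamma)=\sum_{gg'=\gamma}\omega(g,g')f(g)f'(g')$. The cyclic nerve is
\[
\cG^n_{\cyc}=\{(g_0,\dots,g_n)\in\cG^{n+1}: s(g_i)=r(g_{i+1})\text{ for all }i\in\Z/(n+1)\}.
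\]
Its face $d_i$ multiplies $g_i$ and $g_{i+1}$. The modules $\bH^{\cyc}(\cG,k/\ell)_n=\cc(\cG^n_{\cyc},k^{\otimes n+1})$ form a semicyclic module, with signed rotation as cyclic operator and with faces
\begin{equation}\label{eq:faces}
(d_if)(\gamma)=\sum_{d_ig=\gamma}\omega(g_i,g_{i+1})\,d_i(f(g)).
\end{equation}
On the right, $d_i$ multiplies the tensor factors $i$ and $i+1$, and the value of $\omega$ acts on their product.

The open subspaces $\{g_0\cdots g_n\in X\}$ define a semicyclic submodule $\bH(\cG,k/\ell)$, the \emph{twisted groupoid homology complex}. Forgetting $g_0$ identifies these subspaces with the $\cG^{(n)}$. If $X$ is closed in $\cG$, that is, if $\cG$ is Hausdorff, they are also closed, and restriction is a retraction $\res:\bH^{\cyc}(\cG,k/\ell)\to\bH(\cG,k/\ell)$. For $k=\ell$ and $\omega=1$ we get the cyclic modules $\bH(\cG)\subset\bH^{\cyc}(\cG)$.

The homology $H_*(\cG,M)$ of a left $\cA(\cG)$-module $M$ is computed by the bar complex $\cA(\cG)^{\otimes_{\cA(X)}\bullet}\otimes_{\cA(X)}M$; see \cite[Section 2]{miller}. If $M=\cc(W)$ for a $\cG$-space $W$, Lemma \ref{lem:cc} identifies this complex with $\cc(\cG^{(\bullet)}\times_XW)$.

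\section{Hochschild and cyclic complexes of ample groupoids}\label{sec:nerve}

\subsection{The relative Hochschild complex}

\begin{prop}\label{prop:mu}
Let $R=\cA(\cG,\omega)$ and $\cD=\cc(X,\ell)$. The projection $\Cy(R)\to\Cy(R/\cD)$ is a quasi-isomorphism, and the formula
\[
\mu(f_0\otimes\dots\otimes f_n)(g_0,\dots,g_n)=f_0(g_0)\otimes\dots\otimes f_n(g_n)
\]
defines an isomorphism of semicyclic modules $\Cy(R/\cD)\cong\bH^{\cyc}(\cG,k/\ell)$.
\end{prop}

\begin{proof}
A finite family $F$ of disjoint nonempty compact open subsets of $X$ spans a separable subalgebra $\ell^F\subset\cD$; let $p_F$ be its unit. The projection is the filtered colimit of the maps $\Cy(p_FRp_F)\to\Cy(p_FRp_F/\ell^F)$. These are quasi-isomorphisms, since Hochschild homology may be computed relative to a separable unital subalgebra \cite[Theorem 1.2.13]{loday}.

By Lemma \ref{lem:cc} i), $R^{\otimes n+1}=\cc(\cG^{n+1},k^{\otimes n+1})$. The module $\Cy(R/\cD)_n$ is its quotient by the functions $(\chi_U(s(g_i))-\chi_U(r(g_{i+1})))f$, with $i\in\Z/(n+1)$. So $\mu$ is bijective by Lemma \ref{lem:cc} ii). It commutes with rotation, and the convolution formula turns the Hochschild faces into \eqref{eq:faces}.
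\end{proof}

This proves Theorem \ref{thm:A} i). We also write $\mu$ for the composite quasi-isomorphism $\Cy(R)\to\bH^{\cyc}(\cG,k/\ell)$.

\subsection{Cyclic homology of the nerve}

\begin{proof}[Proof of Theorem \ref{thm:A} {\rm iii)}]
Put $[n]=\{0,\dots,n\}$. A point of $\cG^{(n)}$ is a family $(g_{ij})_{i,j\in[n]}$ with $g_{ij}g_{jl}=g_{il}$. So every map of sets $[m]\to[n]$ induces an \'etale map $\cG^{(n)}\to\cG^{(m)}$. Thus the free abelian group $O(n,m)$ on these maps acts by operators $\bH(\cG)_n\to\bH(\cG)_m$. The boundary $b$ and Connes' operator $B$ come from elements of the groups $O(n,m)$. The identities $b^2=B^2=bB+Bb=0$ hold there, because $O(n,\bullet)$ is itself a cyclic module. Moreover $(O(n,\bullet),b)$ is the complex of tuples of elements of $[n]$, and prepending $0$ shows that it is exact in positive degrees.

We construct $U^j_n\in O(n,n+2j)$ with $U^{-1}=0$, $U^0=1$ and
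\[
bU^{j+1}=U^{j+1}b+U^jB,
\]
by induction on $j$ and then on $n$. The right hand side $z\in O(n,n+2j+1)$ is already defined, and
\[
bz=(U^{j+1}b+U^jB)b+(U^jb+U^{j-1}B)B=0.
\]
Hence $z$ is a boundary, which provides $U^{j+1}_n$.

The sum $\sum_jU^j$ is a unitriangular automorphism of $\prod_{j\in\Z}\bH(\cG)[2j]$ that carries $b+B$ to $b$. It induces automorphisms of the submodule $j\ge0$ and of the quotient $j\le0$. With boundary $b+B$, these three complexes are the standard models of $\HP$, $\HN$ and $\HC$. They are homotopy equivalent to the models built from the cyclic bicomplex, whose $b'$-columns are contractible \cite[Sections 2.1, 2.5 and 5.1]{loday}.
\end{proof}

\subsection{Decomposing the cyclic nerve}

\begin{proof}[Proof of Theorem \ref{thm:A} {\rm ii)} and {\rm iv)}]
Consider the homeomorphism
\[
\cG^n_{\cyc}\to\cG^{(n)}\times_X\cG^{\Iso},\qquad(g_0,\dots,g_n)\mapsto(g_1,\dots,g_n;w),\quad w=g_0\cdots g_n.
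\]
In the new coordinates $d_0$ drops $g_1$, the inner faces multiply neighbours, and $d_n$ drops $g_n$ and replaces $w$ by $g_nwg_n^{-1}$. So $\bH^{\cyc}(\cG)$ is the bar complex of $\cc(\cG^{\Iso})$. Let $\iota'$ be the inclusion $\bH(\cG)\subset\bH^{\cyc}(\cG)$ and put $\iota=\mu^{-1}\iota'$. The inclusion is an equality if $\cG^{\Iso}=X$, and is split by $\res$ if $\cG$ is Hausdorff. This proves ii).

In iv), the kernel of $\res$ is $\cc(\cG^{(\bullet)}\times_XW)$, where $W=\cG^{\Iso}\setminus X$. The spaces $\cG^{(n)}\times_XW$ are \'etale over $W$, hence discrete. They form the nerve of the groupoid with objects $w\in W$ and arrows $g:w\to gwg^{-1}$. The elements $\eta\in Z_x$, $x\in\cR$, represent its isomorphism classes, and the automorphism group of $\eta$ is $(\cG^x_x)_\eta$. The inclusion of the disjoint union of these groups is thus an equivalence of categories, and so a homotopy equivalence on nerves. It is a map of cyclic sets, because the nerve of $(\cG^x_x)_\eta$ corresponds to the tuples in $(\cG^x_x)_\eta$ with product $\eta$, and rotation preserves these.
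\end{proof}

\section{Exel-Pardo algebras}\label{sec:ep}

\subsection{Tuples and their algebras}\label{subsec:tuples}
Let $E=(E^0,E^1,r,s)$ be a graph in which each vertex emits finitely many edges. A vertex is a \emph{sink} if it emits none, and \emph{regular} otherwise. Let $G$ act on $E$ by automorphisms that fix all vertices. Let $\phi:G\times E^1\to G$ and $c:G\times E^1\to k^\times$ be cocycles, so that $\phi(gg',e)=\phi(g,g'(e))\phi(g',e)$ and likewise for $c$. Put $\phi_c=c\phi$.

Let $A=\bigoplus_{v\in E^0}A_v$, where $A_v$ is a copy of $k[G]$ with unit $v$. The \emph{Cohn algebra} $C$ is the $k$-algebra generated by $A$ and elements $e=er(e)$ and $e^*=r(e)e^*$, for $e\in E^1$, subject to
\begin{equation}\label{eq:rel}
\begin{gathered}
e^*f=\delta_{e,f}r(e),\qquad vg\cdot e=\delta_{v,s(e)}\,g(e)\phi_c(g,e),\\
e^*\cdot vg=\delta_{v,s(e)}\,\phi_c(g,g^{-1}(e))\,g^{-1}(e)^*.
\end{gathered}
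\end{equation}
Here the values of $\phi_c$ are read in $A_{r(e)}$. Let $\cK\subset C$ be the ideal generated by the elements $q_v=v-\sum_{s(e)=v}ee^*$ with $v$ regular, and let $L=C/\cK$. Both algebras are graded, with $A$, $e$ and $e^*$ in degrees $0$, $1$ and $-1$.

We use the following from \cite[Propositions 3.1.5 and 4.2.2]{eptwist}. The \emph{monomials} $\alpha g\beta^*$, where $g\in G$ and $\alpha,\beta$ are paths with $r(\alpha)=r(\beta)$, form a $k$-basis of $C$. Up to units of $k$, they multiply as in the inverse semigroup $\cS$ defined by \eqref{eq:rel} with $c=1$. Let $\cG$ be the groupoid of germs of the action of $\cS$ on the space of paths that are infinite or end in a sink. Then $L=\cA(\cG,\omega)$ for a cocycle $\omega$ determined by $c$, and each monomial is the characteristic function of its set of germs. In particular $L$ is flat over $\ell$, by Lemma \ref{lem:cc}.

For $a\in A$ the element $e^*af$ lies in $A_{r(e)}$, and vanishes unless $r(e)=r(f)$. By \eqref{eq:rel},
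\begin{equation}\label{eq:slide}
af=\sum_ee\,(e^*af),\qquad e^*a=\sum_f(e^*af)\,f^*.
\end{equation}
Hence the idempotent $q_v$ commutes with $A$. As $e^*q_v=0=q_ve$, the ideal $\cK$ is spanned by the elements $\alpha gq_v\beta^*$ with $r(\alpha)=r(\beta)=v$ regular.

For $m\ge0$, let $S_m\subset C$ be the $k$-span of the monomials $\alpha g$ with $|\alpha|=m$, and $S_{-m}$ that of the $g\beta^*$ with $|\beta|=m$. These are $A$-bimodules, and $e^*S_mf\subset S_m$ for all $m\in\Z$. Put
\[
S=\bigoplus_{m\in\Z}S_m,\qquad T=\bigoplus_{m\le0}S_m.
\]

\subsection{Hochschild homology}
Call an $A$-subbimodule $N$ of a $C$-bimodule \emph{stable} if $e^*Nf\subset N$ for all edges $e,f$. For $V\subset E^0$ put $\HH_V(N)=\bigoplus_{v\in V}\HH(A_v,vNv)$. Define $\sigma:\HH_{\reg(E)}(N)\to\HH_{E^0}(N)$ on the summand of $v$ by
\begin{equation}\label{eq:sigma}
\sigma(x\otimes a_1\otimes\dots\otimes a_n)=\sum e_0^*xe_1\otimes e_1^*a_1e_2\otimes\dots\otimes e_n^*a_ne_{n+1}.
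\end{equation}
Here and in \eqref{eq:h} we sum over edges $e_j$ emitted by $v$, with $e_{n+1}=e_0$. By \eqref{eq:slide}, $\sigma$ commutes with all faces. Put
\[
F(N)=\cone\bigl(I-\sigma:\HH_{\reg(E)}(N)\to\HH_{E^0}(N)\bigr).
\]
The functor $F$ is exact, since $k[G]$ is flat over $\ell$.

For $N=S_m$ we write $\sigma_m$ for $\sigma$. Substituting $e^*gf=\delta_{e,g(f)}\phi_c(g,f)$ in \eqref{eq:sigma} gives the formulas of \cite[Section 6.4]{acm}, where the coefficient is written last. For example, for $\lambda_i\in k$, the map $\sigma_0$ sends $\lambda_0g_0v\otimes\dots\otimes\lambda_ng_nv$ to
\[
\sum_{s(e)=v,\ g_0\cdots g_n(e)=e}\lambda_0\phi_c(g_0,g_1\cdots g_n(e))r(e)\otimes\dots\otimes\lambda_n\phi_c(g_n,e)r(e).
\]
For $m\ne0$, the source and target of $\sigma_m$ are both $\HH(k[G],S^c_m)$, where $S_m^c=\bigoplus_vvS_mv$ is the part of $S_m$ coming from closed paths.

\begin{lem}\label{lem:nil}
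Let $N\subset N'$ be stable, with $vNv=vN'v$ for every sink $v$. Suppose that for each $x\in N'$ there is a $j$ such that $\alpha^*x\beta\in N$ for all paths $\alpha,\beta$ of length $j$. Then $F(N)\to F(N')$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
The map is injective, and its cokernel is the cone of the endomorphism $1-\sigma$ of $\HH_{\reg(E)}(N'/N)=\HH_{E^0}(N'/N)$. Every term of $\sigma^j(x\otimes a_1\otimes\dots\otimes a_n)$ has first factor $\alpha^*x\beta$ with $|\alpha|=|\beta|=j$. So $\sigma$ is locally nilpotent, and $\sum_{j\ge0}\sigma^j$ is inverse to $1-\sigma$.
\end{proof}

The lemma applies to the four inclusions
\[
0\subset\cK,\qquad S\subset C,\qquad 0\subset\cK\otimes L,\qquad T\otimes L\subset C\otimes L,
\]
where the tensor products have the outer bimodule structure. Indeed, $v\cK=0$ and $vC=vT$ when $v$ is a sink. If $|\gamma|>|\alpha|$, then $\gamma^*\alpha gq_v\beta^*=0$ and $\gamma^*\alpha g\beta^*\in T$. Finally, $\gamma^*\alpha g\beta^*\gamma'\in S$ if $|\gamma|=|\gamma'|\ge\min(|\alpha|,|\beta|)$. Since $F$ is exact, we obtain quasi-isomorphisms
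\begin{equation}\label{eq:two}
F(S)\weq F(L),\qquad F(T\otimes L)\weq F(L\otimes L).
\end{equation}

For a $C$-bimodule $M$, define $h=\sum_{i=0}^n(-1)^ih_i:\HH_{\reg(E)}(M)_n\to\HH(C,M)_{n+1}$ by
\begin{multline}\label{eq:h}
h_i(x\otimes a_1\otimes\dots\otimes a_n)\\
=\sum e_0^*x\otimes a_1\otimes\dots\otimes a_i\otimes e_{i+1}\otimes e_{i+1}^*a_{i+1}e_{i+2}\otimes\dots\otimes e_n^*a_ne_{n+1}.
\end{multline}
By \eqref{eq:slide}, the $h_i$ form a presimplicial homotopy:
\[
d_jh_i=h_{i-1}d_j\ \ (j<i),\qquad d_ih_i=d_ih_{i-1}\ \ (0<i\le n),\qquad d_jh_i=h_id_{j-1}\ \ (j>i+1).
\]
Further $d_0h_0=\sigma$, while $d_{n+1}h_n$ replaces $x$ by $\sum_eee^*x=x-q_vx$. Therefore
\begin{equation}\label{eq:homotopy}
bh+hb=\sigma-I+Q,\qquad Q(x\otimes a_1\otimes\dots\otimes a_n)=q_vx\otimes a_1\otimes\dots\otimes a_n.
\end{equation}
If $M$ is an $L$-bimodule then $Q=0$, and we get a natural chain map
\[
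\theta:F(M)\to\HH(L,M),\qquad\theta(x,y)=x+hy.
\]

\begin{thm}\label{thm:theta}
The map $\theta$ is a quasi-isomorphism for every $L$-bimodule $M$.
\end{thm}

\begin{proof}
Both sides are exact in $M$ and commute with direct sums, and $M$ has a resolution by sums of copies of $L\otimes L$. So we may take $M=L\otimes L$. Then $\HH(L,M)$ is the bar resolution of $L$, with augmentation $z\otimes y\mapsto yz$; it is a resolution because $L$ has local units. By \eqref{eq:two}, it remains to compute the homology of $F(T\otimes L)$.

The left $A_v$-module $vT$ is free on the $\beta^*$ with $r(\beta)=v$. Hence the two-sided bar complex $\HH(A_v,vT\otimes Lv)$ is a resolution of $Lv\otimes_{A_v}vT=\bigoplus_{r(\beta)=v}Lv[\beta]$, where $y[\beta]$ denotes the class of $\beta^*\otimes y$. So $F(T\otimes L)$ maps quasi-isomorphically onto the two-term complex
\[
P_1=\bigoplus_{r(\beta)\in\reg(E)}Lr(\beta)[\beta]\ \xrightarrow{\ \sigma-I\ }\ P_0=\bigoplus_\beta Lr(\beta)[\beta],
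\]
in which $\sigma(y[\beta])=\sum_{s(e)=r(\beta)}ye[\beta e]$. The paths of length $0$ contribute a copy of $L$ to $P_0$.

For regular $v$, the map $Lv\to\bigoplus_{s(e)=v}Lr(e)$, $y\mapsto(ye)_e$, has inverse $(y_e)\mapsto\sum y_ee^*$. Thus $\sigma:P_1\to P_0/L$ is bijective. Since $\sigma^{-1}I$ lowers $|\beta|$, it is locally nilpotent, and so $\sigma-I:P_1\to P_0/L$ is bijective too. The homology of $F(T\otimes L)$ is therefore this copy of $L$, in degree $0$. On it $\theta$ induces the identity, because the augmentation sends $v\otimes y$ to $y$ for $y\in Lv$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B} {\rm i)}]
By \eqref{eq:two} and Theorem \ref{thm:theta}, $\theta:F(S)\to\HH(L)$ is a quasi-isomorphism. It sends $F(S_m)=\cone(I-\sigma_m)$ to ${}_m\HH(L)$.
\end{proof}

\subsection{Twisted groupoid homology}
The tuple is \emph{pseudo-free} if $g(e)=e$ and $\phi(g,e)=1$ imply $g=1$. In terms of $\cS$, this says
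\begin{equation}\label{eq:pf}
\text{if }g\ne1,\text{ then }e^*ge\text{ is either }0\text{ or }g'r(e)\text{ with }g'\ne1.
\end{equation}
The complex $\bH(G,k/\ell)\subset\HH(k[G])$ is spanned by the tensors $\lambda_0g_0\otimes\dots\otimes\lambda_ng_n$ with $g_0\cdots g_n=1$. Write $F(S)=F'\oplus F''$, where $F'$ is spanned by these tensors, and $F''$ by the tensors with $g_0\cdots g_n\ne1$ together with all $F(S_m)$, $m\ne0$.

\begin{prop}\label{prop:split}
Suppose the tuple is pseudo-free. Then $\cG$ is Hausdorff, and $F'$ and $F''$ are subcomplexes. Thus $\sigma_0$ restricts to a map
\[
\tau:\bH(G,k/\ell)^{(\reg(E))}\to\bH(G,k/\ell)^{(E^0)},
\]
and $F'=\cone(I-\tau)$. The map $\res\mu\theta$ vanishes on $F''$ and restricts to a quasi-isomorphism $F'\weq\bH(\cG,k/\ell)$.
\end{prop}

\begin{proof}
If some germ of $\alpha g\beta^*$ is a unit, then $\alpha g\gamma=\beta\gamma$ in $\cS$ for a path $\gamma$ starting at $r(\beta)$. So $\alpha=\beta$ and $\gamma^*g\gamma=r(\gamma)$, and repeated use of \eqref{eq:pf} gives $g=1$. Hence the germs of a monomial are all units if it is idempotent, and all nonunits otherwise. In particular $\cG\setminus X$ is open.

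The image under $\mu$ of a tensor of multiples of monomials $s_0,\dots,s_p$ is supported on tuples whose product is a germ of $s_0\cdots s_p\in\cS$. It therefore lies in $\bH(\cG,k/\ell)$ if $s_0\cdots s_p$ is a nonzero idempotent, and in $\ker(\res)$ otherwise. The latter is always the case in nonzero weight.

Now let $y=\lambda_0g_0v\otimes\dots\otimes\lambda_ng_nv$ and $g=g_0\cdots g_n$. In each nonzero term of $\sigma y$ and of $hy$, the product of the monomials is $e_0^*ge_0$. By \eqref{eq:pf}, this is a nonzero idempotent exactly when $g=1$. So $F'$ and $F''$ are subcomplexes, and $\mu\theta$ is the direct sum of a map $F'\to\bH(\cG,k/\ell)$ and a map $F''\to\ker(\res)$. Since $\mu\theta$ is a quasi-isomorphism, so is each summand.
\end{proof}

The long exact sequence of the cone $F'$ is the lower row of Theorem \ref{thm:B} iii). Its connecting map sends the class of a cycle $(x,y)$ to that of $y$.

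\subsection{$K$-theory}\label{subsec:k}
Let $vE^1w$ be the set of edges from $v$ to $w$. When it is nonempty, \eqref{eq:slide} gives a homomorphism
\[
\jmath_{v,w}:A_v\to M_{vE^1w}A_w,\qquad a\mapsto(e^*af)_{e,f}.
\]
Thus $\jmath_{v,w}(g)=\sum_e\epsilon_{g(e),e}\phi_c(g,e)$, where the $\epsilon_{e,f}$ are matrix units. The $(w,v)$ entry of $\Phi^t$ is the map induced by $\jmath_{v,w}$ and matrix stability, and is $0$ if $vE^1w=\emptyset$.

Recall that $KH_*$ is excisive, invariant under polynomial homotopy and matrix stable, and commutes with direct sums \cite{weibel}. Consequently it is additive on orthogonal homomorphisms and invariant under conjugation. Moreover, let $f,f'$ be homomorphisms from $R$ to the row- and column-finite matrices over $R'$, such that $f-f'$ takes values in finite matrices. They induce a map $[f,f']:KH_*(R)\to KH_*(R')$, natural in $R$ and $R'$. It equals $(f-f')_*$ when $f-f'$ is a homomorphism orthogonal to $f'$ \cite[Proposition 3.3]{cmr}.

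\begin{proof}[Proof of Theorem \ref{thm:B} {\rm ii)}]
We index matrices by the finite paths of $E$, with all paths of length zero identified to one index $0$. For $a\in A$ and $e\in E^1$ put
\[
\pi^+(a)=\sum_{|\alpha|=|\beta|\ge1}\epsilon_{\alpha,\beta}\,\alpha^*a\beta,\qquad
\pi^+(e)=\sum_{|\alpha|\ge1,\ s(\alpha)=r(e)}\epsilon_{e\alpha,\alpha}\,r(\alpha),
\]
and let $\pi^+(e^*)$ be the transpose of $\pi^+(e)$. Put also
\begin{align*}
\rho_t(a)&=\pi^+(a)+\epsilon_{0,0}a,\\
\rho_t(e)&=\pi^+(e)+t\,\epsilon_{e,0}r(e)+(1-t^2)\epsilon_{0,0}e,\\
\rho_t(e^*)&=\pi^+(e^*)+(2t-t^3)\epsilon_{0,e}r(e)+(1-t^2)\epsilon_{0,0}e^*.
\end{align*}
The defining relations of $C$ that are linear in the edges hold for each of the three summands separately. In $\rho_t(e^*)\rho_t(f)$ the cross terms vanish, because the summands of $\rho_t(f)$ occupy rows of length $\ge2$, $1$ and $0$ respectively, and likewise for the columns of $\rho_t(e^*)$. As $t(2t-t^3)+(1-t^2)^2=1$, the product is $\delta_{e,f}\rho_t(r(e))$. Thus $\pi^+$ and $\rho_t$ are homomorphisms from $C$ to the row- and column-finite matrices over $C[t]$, and they agree modulo finite matrices.

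Both $\pi^+$ and $\pi:=\rho_1$ have entries in $A$, so they define $\psi=[\pi,\pi^+]:KH_*(C)\to KH_*(A)$. Let $\inc:A\to C$ be the inclusion. On $A$, $\pi$ is the orthogonal sum of $\pi^+$ and a corner inclusion, so $\psi\inc_*=1$. The same is true of $\rho_0$ on all of $C$, so
\[
\inc_*\psi=[\rho_1,\pi^+]=[\rho_0,\pi^+]=1.
\]
Hence $\inc_*$ is an isomorphism.

Next, $\pi(q_v)=\epsilon_{0,0}v$, and so $\pi(\alpha gq_v\beta^*)=\epsilon_{\alpha,\beta}\,gv$. Therefore $\pi$ identifies $\cK$ with $\bigoplus_{v\in\reg(E)}M_{\cP_v}A_v$, where $\cP_v$ is the set of paths ending at $v$. The homomorphism
\[
q:\bigoplus_{v\in\reg(E)}A_v\to\cK,\qquad A_v\ni a\mapsto q_va,
\]
becomes a sum of corner inclusions. So $q_*$ is an isomorphism, both for $KH$ and for $K$.

Finally, for $v$ regular and $a\in A_v$ we have
\[
a=q_va+\sum_w\ \sum_{e,f\in vE^1w}e\,(e^*af)\,f^*.
\]
This is an orthogonal sum of homomorphisms $A_v\to C$, and the term indexed by $w$ is $\jmath_{v,w}$ conjugated by the row $(e)_{e\in vE^1w}$. Hence $q_*=\inc_*(I-\Phi^t)$ as maps to $KH_*(C)$. The excision sequence of $0\to\cK\to C\to L\to0$ is thus the required one.
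\end{proof}

\subsection{The Dennis trace}\label{subsec:dennis}
We use three known facts.
\begin{enumerate}[a)]
\item If $k[G]$ is regular supercoherent, then it is $K$-regular \cite[Theorem 3.1]{gersten}. If moreover the tuple is pseudo-free, with $E$ row-finite and $G$ fixing $E^0$, then $L$ is $K$-regular \cite[Corollary 8.17]{eptwist}. For a $K$-regular ring, $K_*\to KH_*$ is an isomorphism \cite[Proposition 1.5]{weibel}.
\item Rings with local units, such as $\cK$, satisfy excision in $K$-theory \cite[Theorem C]{sw}.
\item The Dennis trace $D$ comes from a natural map of spectra. Hence it is defined on relative groups and commutes with connecting maps.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:B} {\rm iii)}]
By a), b) and part ii), the upper row is exact, and its first map is $q_*^{-1}\partial$, where $\partial$ is the connecting map of $0\to\cK\to C\to L\to0$. The lower row is exact by Proposition \ref{prop:split}. It vanishes in negative degrees, so assume $n\ge0$.

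The right square commutes by naturality of $D$ and Proposition \ref{prop:split}. On Hochschild homology, the inverse of a corner inclusion is the generalized trace \cite[Theorem 1.2.4]{loday}. By \eqref{eq:sigma}, the entries of $\sigma_0$ are the composites of this trace with the $\jmath_{v,w}$. So $D\Phi^t=\sigma_0D$. Since $\sigma_0$ respects the decomposition of Proposition \ref{prop:split}, the middle square commutes.

For the left square, let $\HH(C:\cK)$ be the kernel of $\HH(C)\to\HH(L)$. It is spanned by tensors with a factor in $\cK$, and $\pi$ sends that factor to a finite matrix. So the generalized trace
\[
x_0\otimes\dots\otimes x_n\mapsto\sum\pi(x_0)_{\alpha_0,\alpha_1}\otimes\dots\otimes\pi(x_n)_{\alpha_n,\alpha_0}
\]
is a finite sum on $\HH(C:\cK)$. Following it with the projections $A\to A_v$ gives a chain map $\tr:\HH(C:\cK)\to\HH_{\reg(E)}(A)$. Recall that $\pi(q_v)=\epsilon_{0,0}v$, that $\pi(a)_{0,0}=a$ for $a\in A$, and that $\pi(S_m)$ shifts the length of indices by $m$. It follows that
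\begin{equation}\label{eq:tr}
\tr\circ q_*=1,\qquad\tr(Qy)=y_0\quad\text{for }y\in\HH_{\reg(E)}(S),
\end{equation}
where $y_0$ is the component of $y$ of weight zero.

Let $z\in K_{n+1}(L)$. Write $\partial z=q_*u$, and $Dz=[\theta(x,y)]$ with $(x,y)$ a cycle of $F(S)$. The chain $x+hy\in\HH(C)$ lifts $\theta(x,y)$, and its boundary is $Qy$ by \eqref{eq:homotopy}. So $\partial Dz=[Qy]$, and c) and \eqref{eq:tr} give
\[
Du=\tr(q_*Du)=\tr(D\partial z)=\tr(\partial Dz)=[y_0].
\]
Let $(x',y')$ be the component of $(x,y)$ in $F'$. Then $\olD u=[y']$. By Proposition \ref{prop:split}, $\olD z$ is represented by $(x',y')$, and the connecting map of the lower row sends it to $[y']$ as well.
\end{proof}

\end{document}
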